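\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Span}[1]{\left<#1\right>}
\newcommand{\Hilb}[1]{#1\text{-}\mathrm{Hilb}(\mathbb C^2)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\BD}{BD}

\begin{document}

\title{$G$-graphs for binary dihedral groups in $\GL(2,\C)$\\ via homogeneous clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
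Let $G\subset\GL(2,\C)$ be a small binary dihedral group. Nolla de Celis proved that the coordinate ring of every $G$-cluster has a basis in an explicit finite list of $G$-graphs, of types $A$, $B$, $C$ and $D$. We give a short proof. Passing to leading forms reduces the theorem to homogeneous clusters, and these are found by a pigeonhole argument along the Newton polygon. No knowledge of the geometry of $\Hilb{G}$ is needed. The list of special representations of $G$ then follows from a theorem of Ishii.
\end{abstract}

\section{Introduction}

The $G$-Hilbert scheme of Ito and Nakamura \cite{IN} gives a geometric setting for the McKay correspondence. For a small finite group $G\subset\GL(2,\C)$ it is the minimal resolution of $\C^2/G$ \cite{Ish}. To compute with it, one covers it by open sets on which the coordinate rings of the $G$-clusters have a fixed basis, called a $G$-graph.

For abelian groups these bases consist of monomials \cite{Nak,Kid}. Leng \cite{Leng} treated the binary dihedral subgroups of $\SL(2,\C)$, and Nolla de Celis \cite{N1} the small binary dihedral groups $\BD_{2n}(a)\subset\GL(2,\C)$. To each of these groups he attached $G$-graphs of types $A$, $B$, $C^\pm$ and $D^\pm$, and he proved that their open sets cover $\Hilb{G}$ \cite[Theorem 6.2, Corollary 6.3]{N1}. His proof, the only one we know of, builds $\Hilb{G}$ from $\Hilb{H}$ for a cyclic subgroup $H$ of index two. It glues pairs of $H$-graphs, enlarges them one representation at a time, and joins the resulting ideals by eight kinds of families along the exceptional curves. The equations of the open sets are computed in \cite{N2}. Wemyss \cite{Wem} obtained another cover of the minimal resolution from reconstruction algebras.

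The idea of the present proof is to look only at homogeneous clusters. The leading forms of a $G$-cluster span a homogeneous $G$-cluster, and a homogeneous basis for the latter is a basis for the former. To the $i$-th lattice point of the Newton polygon we attach two forms $P_i$ and $Q_i$ which are linearly dependent modulo any homogeneous cluster. Away from the middle point their degrees differ, so the cluster contains one of them. The first index at which it contains $P_i$ determines it, and gives types $A$ and $B$. If there is no such index we get type $D$, or a member of a pencil with a constant basis, which gives type $C$. This is Theorem \ref{thm:homog}, and the covering theorem follows as Theorem \ref{thm:main} and Corollary \ref{cor:cover}.

We also prove that the listed ideals are $G$-clusters. Each has colength at most $|G|$ and is contained in a limit of ideals of free orbits, so no quotient ring has to be decomposed into representations. None of these arguments uses $\Hilb{H}$, the exceptional curves, or the smoothness or connectedness of $\Hilb{G}$. Ishii's theorem is used only at the end, as in \cite{N1}, to read off the special representations. These were also classified by Iyama and Wemyss \cite{IW,Wem}.

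The ideals of types $A$ to $D$ are those of \cite{N1}. The coincidences of characters that we use, and a pencil through the two ideals of type $C$, also appear there. Degeneration to an initial ideal is the standard way to cover the Hilbert scheme of points in the plane \cite{Hai}. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} use homogeneous invariant ideals to stratify the equivariant Hilbert schemes of binary dihedral subgroups of $\SL(2,\C)$. Limits of orbits underlie Nakamura's treatment of abelian groups \cite{Nak}.

Sections \ref{sec:cyc} and \ref{sec:dih} fix the lattice and the group. Section \ref{sec:hilb} contains three general lemmas on clusters. We construct the $G$-graphs in Section \ref{sec:graphs}, prove the covering theorem in Section \ref{sec:walk}, and list the special representations in Section \ref{sec:special}.

\section{Background on the Newton polygon}\label{sec:cyc}

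Let $k$ and $q$ be coprime positive integers, let $n=kq$ and $S=\C[x,y]$, and put
\[
X=x^q,\qquad Y=y^q,\qquad t=X/Y,\qquad z=(xy)^k.
\]
Let $H$ be the group of diagonal matrices that fix $t$ and $z$. Then $x^s/y^r$ is $H$-invariant if and only if $(r,s)$ lies in the lattice
\[
L=\Z(q,q)+\Z(-k,k),
\]
and $|H|=[\Z^2:L]=2n$. Every $(r,s)\in L$ satisfies $2q\mid r+s$ and $2k\mid s-r$.

The Newton polygon is the convex hull of the nonzero points of $L$ with $r,s\ge0$. The point $(q,q)$ minimises $r+s$ on it, so it lies on the boundary. Let
\[
e_0=(0,2n),\ e_1,\ \ldots,\ e_h=(q,q),\qquad e_i=(r_i,s_i),
\]
be the consecutive points of $L$ along the boundary. The $r_i$ increase, the $s_i$ decrease, and by convexity $r_i+s_i$ does not increase. For $0\le i<h$ we call $(e_i,e_{i+1})$ the $i$-th \emph{edge}, and write $e_i=(r,s)$, $e_{i+1}=(u,v)$. The triangle with vertices $0,e_i,e_{i+1}$ contains no other point of $L$. Hence $e_i,e_{i+1}$ is a basis of $L$ and
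\begin{equation}\label{eq:det}
us-rv=2n.
\end{equation}

\begin{lem}\label{lem:types}
Every edge is of one of two types:
\begin{itemize}
\item[$(A)$] $r+s>u+v$ and $u<k$;
\item[$(B)$] $r+s=u+v=2q$ and $u=r+k$.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=r+s-u-v\ge0$. Then \eqref{eq:det} reads $2kq=ud+(u-r)(u+v)$. If $d>0$, then $d\ge2q$ and so $u<k$. If $d=0$, the primitive vector $e_{i+1}-e_i$ of $L$ is $(k,-k)$, and so $u+v=2q$.
\end{proof}

An edge of type $B$ has type $B_1$ if $r<k$ and type $B_2$ if $r\ge k$. These are the types of \cite{N1}, where $A$ is defined by $s-v>u$ and $B$ by $s-v=u-r$. Indeed, in case $(A)$ we have $(s-v)+(u-r)\ge2k$ and $s-v>u-r$, so that $s-v>k>u$.

\section{Dihedral groups in $\GL(2,\C)$}\label{sec:dih}

Choose $\zeta\in\C$ with $\zeta^{2k}=-1$, and let $G$ be generated by $H$ and the substitution
\[
\beta(x)=\zeta y,\qquad \beta(y)=\zeta x.
\]
Then $\beta(t)=t^{-1}$ and $\beta(z)=-z$. Hence $\beta$ normalises $H$, $\beta^2\in H$ and $|G|=4n$. The group $G$ is \emph{small}, that is, it acts freely outside the origin. For $H$ this holds because $k$ and $q$ are coprime, and the other elements exchange the axes and change the sign of $z$.

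Let $\varepsilon$ be a primitive $2n$-th root of unity and let $a^2\equiv1\pmod{2n}$. The group $\BD_{2n}(a)$ of \cite{N1} is generated by $\alpha\colon(x,y)\mapsto(\varepsilon x,\varepsilon^ay)$ and $\beta\colon(x,y)\mapsto(y,-x)$.

\begin{lem}\label{lem:normal}
In the coordinates $x$ and $-\sqrt{-1}\,y$, every small group $\BD_{2n}(a)$ is a group $G$ as above, with $H=\Span{\alpha}$, $2k=\gcd(a-1,2n)$ and $\zeta=\sqrt{-1}$.
\end{lem}

\begin{proof}
Note that $a$ is odd. Put $q=n/k$ and $d=\gcd(a+1,2n)$. From $2n\mid(a-1)(a+1)$ we get $q\mid d$. From $\gcd(d,2k)=2$ we get $dk\mid 2n$, that is, $d\mid2q$. The element $\alpha^j\beta$ has trace $0$ and determinant $\varepsilon^{(a+1)j}$, so it would be a reflection for some $j$ if $d$ divided $n$. Therefore $d=2q$, $k$ is odd and $\gcd(k,q)=1$. Now $\alpha$ has order $2n$ and fixes $t$ and $z$, so it generates $H$. In the new coordinates $\beta$ has the stated form, and $\zeta^{2k}=-1$ because $k$ is odd.
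\end{proof}

Even values of $k$ give the remaining dihedral groups in Brieskorn's list \cite{Bri}. The parity of $k$ plays no role below.

For an $H$-invariant Laurent monomial $\xi$ put $\xi^\pm=\frac12(\xi\pm\beta(\xi))$. Then
\begin{equation}\label{eq:inv}
\xi^+,\quad z\xi^-\quad\text{and}\quad z^2\quad\text{are $G$-invariant.}
\end{equation}
We apply this to $\xi_i=x^{s_i}/y^{r_i}$. Note that $\xi_h=t$, and that $\beta(\xi_i)=\delta_iy^{s_i}/x^{r_i}$ with $\delta_i=\zeta^{s_i-r_i}=\pm1$.

\begin{defn}\label{def:PQ}
For $0\le i\le h$ let
\[
\begin{array}{lll}
P_i=(xy)^{r_i},& Q_i=\xi_i^+P_i=\frac12(x^{r_i+s_i}+\delta_iy^{r_i+s_i})&\quad\text{if }r_i<k,\\[4pt]
P_i=x^ky^{r_i}=zy^{r_i-k},\quad& Q_i=\xi_iP_i=x^{s_i+k}&\quad\text{if }r_i\ge k.
\end{array}
\]
\end{defn}

Thus $P_0=1$, and $\deg Q_i-\deg P_i=s_i-r_i$ is positive for $i<h$ and zero for $i=h$.

\section{$G$-Hilb and $G$-graphs}\label{sec:hilb}

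We identify a subscheme of $\C^2$ with its ideal. A \emph{$G$-cluster} is a $G$-stable ideal $I\subset S$ such that $S/I$ is the regular representation. The $G$-clusters are the closed points of $\Hilb{G}$. They all have colength $4n$.

\begin{defn}[{\cite[Definition 4.2]{N1}}]\label{def:graph}
A \emph{$G$-graph} is a set $\Gamma\subset S$ such that
\begin{enumerate}
\item $\Gamma$ is a union of bases of irreducible $G$-submodules of $S$, among which each irreducible representation $\rho$ appears $\dim\rho$ times;
\item the set of monomials occurring in elements of $\Gamma$ is closed under taking divisors.
\end{enumerate}
We call $\Gamma$ \emph{homogeneous} if its elements are. A cluster $I$ \emph{represents} $\Gamma$ if $\Gamma$ is a basis of $S/I$. Such clusters form an open set $U_\Gamma\subset\Hilb{G}$.
\end{defn}

\begin{lem}\label{lem:graph}
Every homogeneous $G$-cluster $I$ represents a homogeneous $G$-graph.
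\end{lem}

\begin{proof}
The Hermitian product for which the monomials are orthonormal is $G$-invariant. So $I^\perp$ is a graded $G$-stable complement to $I$. Split it into homogeneous irreducible submodules and choose a basis of each. A monomial occurs in some element of $I^\perp$ exactly when it is not in $I$, which gives condition 2.
\end{proof}

\begin{lem}\label{lem:lead}
Let $I$ be a $G$-cluster, and let $I^\circ$ be the ideal spanned by the forms of top degree of the elements of $I$. Then $I^\circ$ is a homogeneous $G$-cluster, and any set of forms that is a basis of $S/I^\circ$ is a basis of $S/I$.
\end{lem}

\begin{proof}
The filtration of $S/I$ by degree is $G$-stable and its associated graded module is $S/I^\circ$. By complete reducibility the two are isomorphic representations. Lifts of a homogeneous basis of the associated graded module form a basis of the filtered one.
\end{proof}

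Let $\OO\subset\C(\tau)$ be the local ring at $\tau=0$. An \emph{arc} is a pair $p$ of nonzero elements of $\tau\C[\tau]$, regarded as a point of the plane over $\C(\tau)$. Let $\mathcal I\subset\OO[x,y]$ be the ideal of polynomials vanishing on the orbit $Gp$, and let $I(p)\subset S$ be its image under $\tau\mapsto0$.

\begin{lem}\label{lem:limit}
For every arc $p$, the ideal $I(p)$ is a $G$-cluster containing all invariant forms of positive degree.
\end{lem}

\begin{proof}
The $\OO$-module $R=\OO[x,y]/\mathcal I$ embeds in the module of $\OO$-valued functions on $Gp$, so it is free of finite rank. By interpolation, $R\otimes_\OO\C(\tau)$ is the space of all $\C(\tau)$-valued functions on this free orbit. So every $g\ne1$ has trace $0$ on $R$, and $R$ has rank $4n$. Hence $R/\tau R=S/I(p)$ has the regular character. If $f$ is an invariant form of positive degree, then $f-f(p)\in\mathcal I$ and $f(p)\in\tau\OO$.
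\end{proof}

\section{$G$-graphs for $\BD_{2n}(a)$ groups}\label{sec:graphs}

We write $\Span{f_1,\ldots,f_m}_G$ for the smallest $G$-stable ideal containing $f_1,\ldots,f_m$, and $\ell(J)=\dim S/J$. Two coprime forms of degrees $b$ and $c$ generate an ideal of colength $bc$, and
\begin{equation}\label{eq:colon}
\ell(J)=\ell(J+\Span{f})+\ell(J:f)\qquad\text{for all }f\in S.
\end{equation}

\subsection{Types $A$ and $B$}

For $0\le i<h$ let $w_i$ be the invariant form $(\xi_i/\xi_{i+1})^+$, $z\xi_i^-$ or $z^2$, according as the $i$-th edge has type $A$, $B_1$ or $B_2$. Define
\[
I_i=\Span{Q_i,\ P_{i+1},\ w_i}_G.
\]
By Lemma \ref{lem:types} this ideal is, in the three cases,
\begin{align*}
I_A&=\Span{x^{r+s}+\delta_iy^{r+s},\ x^uy^u,\ x^{s-v}y^{u-r}+\delta_i\delta_{i+1}x^{u-r}y^{s-v}},\\
I_{B_1}&=\Span{x^{2q}+\delta_iy^{2q},\ x^ky^u,\ x^uy^k,\ (xy)^{k-r}(x^{2q}-\delta_iy^{2q})},\\
I_{B_2}&=\Span{x^{s+k},\ y^{s+k},\ x^ky^u,\ x^uy^k,\ x^{2k}y^{2k}}.
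\end{align*}

\begin{lem}\label{lem:AB}
We have $\ell(I_i)\le4n$.
\end{lem}

\begin{proof}
In type $A$ use \eqref{eq:colon} with $f=(xy)^{u-r}$. The ideal $I_i+\Span f$ contains $f$ and $Q_i$. The ideal $I_i:f$ contains $(xy)^r$ and $x^d+\delta_i\delta_{i+1}y^d$, where $d=r+s-u-v$. So
\[
\ell(I_i)\le2(u-r)(r+s)+2rd=2(us-rv)=4n.
\]
In type $B_1$ take $f=(xy)^{k-r}$. Then $I_i:f$ contains $\Span{x^{2q},y^{2q},x^ry^{2r},x^{2r}y^r}$. Outside this monomial ideal there are $r^2$ multiples of $(xy)^r$ and $r(4q-r)$ other monomials. So $\ell(I_i)\le4q(k-r)+4qr=4n$.

In type $B_2$ the ideal is monomial. Outside it there are $k(2r-k)$ multiples of $z$ and $k(2s+k)$ other monomials, in total $2k(r+s)=4n$.
\end{proof}

\subsection{Types $C$ and $D$}

Let $w_h$ be the invariant form $z\xi_h^-=\frac12(xy)^{k-q}(X^2-Y^2)$ if $q<k$, and $z^2$ if $q\ge k$. For $\mu\in\C$ define
\[
J_\mu=\Span{Q_h-\mu P_h,\ zX,\ zY,\ w_h}_G,\qquad
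I_{C^\pm}=J_{\mp1},\qquad
I_{D^\pm}=\Span{X\pm Y,\ z^2}.
\]
The two generators of $I_{D^\pm}$ are coprime, so $\ell(I_{D^\pm})=4n$.

Call $|l-m|$ the \emph{width} of $x^ly^m$, and put
\begin{align*}
\Delta&=\{x^ly^m\in S:\ \max(l,m)<k+q,\ \min(l,m)<2k\},\\
\Lambda&=\{\text{monomials in $\Delta$ of width}<2q\}\ \cup\ \{(xy)^j(X^2-Y^2):\ 0\le j<k-q\}.
\end{align*}
For $q<k$ this is the region used in the proof of \cite[Proposition 5.17]{N1}.

\begin{lem}\label{lem:C}
The set $\Lambda$ has $4n$ elements, and it spans $S/J_\mu$ for every $\mu\in\C$.
\end{lem}

\begin{proof}
If $q\ge k$, then $\Lambda=\Delta$ is a square of side $k+q$ with a square of side $q-k$ removed. If $q<k$, then $\Delta$ is the whole square, and we remove $(k-q)(k-q+1)$ monomials and add $k-q$ binomials. In both cases $|\Lambda|=(k+q)^2-(k-q)^2=4n$.

The ideal $J_\mu$ contains $zX$, $z^2$ and
\[
f=X^2-2\mu XY+Y^2,\qquad g=x^ky^{\max(k-q,0)}(X-\mu Y).
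\]
Indeed, if $q<k$, then $f=2(Q_h-\mu P_h)$, $g=\frac12(xy)^{k-q}f+w_h$, and $zX$ divides $z^2$. If $q\ge k$, then $g=Q_h-\mu P_h$, and $f=X(X-\mu Y)+Y(Y-\mu X)$ lies in $\Span{g,\beta(g)}$.

We show by induction on the width that every monomial $x^ly^m\notin\Lambda$ is in the span of $\Lambda$ modulo $J_\mu$. By symmetry let $l\ge m$. We may assume that neither $z^2$ nor $zX$ divides it. There are three cases.
\begin{itemize}
\item If $l-m>2q$, then $f$ rewrites it in terms of $x^{l-q}y^{m+q}$ and $x^{l-2q}y^{m+2q}$, which have smaller width.
\item If $l-m\le2q$ and $l\ge k+q$, then $k-q\le m<k$ and $l-m>q$. So $g$ rewrites it as $\mu x^{l-q}y^{m+q}$, which has smaller width.
\item Otherwise it lies in $\Delta$ and equals $(xy)^mX^2$ with $m<k-q$. Then we use $2X^2=(X^2-Y^2)+2\mu XY+f$.\qedhere
\end{itemize}
\end{proof}

\subsection{From orbits to $G$-graphs}

\begin{prop}\label{prop:exist}
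The ideals $I_0,\ldots,I_{h-1}$, $J_\mu$ $(\mu\in\C)$ and $I_{D^\pm}$ are $G$-clusters.
\end{prop}

\begin{proof}
Each has colength at most $4n$, so by Lemma \ref{lem:limit} it suffices to find an arc $p$ such that $I(p)$ contains it. The invariant generators lie in every $I(p)$. Put $c_j^\pm=\xi_j^\pm(p)$. The invariants \eqref{eq:inv} are constant on $Gp$, and $\xi_j=\xi_j^++\xi_j^-$. So on $Gp$ we have
\begin{equation}\label{eq:orbit}
Q_j=c_j^+P_j\quad\text{if }r_j<k,\qquad\qquad
Q_j=c_j^+P_j+c_j^-z(p)\,y^{r_j-k}\quad\text{if }r_j\ge k.
\end{equation}

For $I_i$ take $p=(\tau^{r+u},\tau^{s+v})$. By \eqref{eq:det}, $\xi_i(p)=\tau^{2n}$ and $\xi_{i+1}(p)=\tau^{-2n}$. Since $\beta(\xi_j)/\xi_j=\pm(y/x)^{r_j+s_j}$ and $s+v>r+u$, we have $c_j^\pm\in\frac12\xi_j(p)(1+\tau\OO)$. Setting $\tau=0$ in \eqref{eq:orbit} for $j=i$ gives $Q_i\in I(p)$. Multiplying \eqref{eq:orbit} for $j=i+1$ by $\tau^{2n}$ and setting $\tau=0$ gives $P_{i+1}\in I(p)$.

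For $J_\mu$ take $p=(\tau(\lambda+\tau),\tau)$ with $\lambda^q+\lambda^{-q}=2\mu$. Then $c_h^\pm=\frac12\bigl((\lambda+\tau)^q\pm(\lambda+\tau)^{-q}\bigr)\in\OO$, and \eqref{eq:orbit} gives $Q_h-\mu P_h\in I(p)$. From $X=\xi_h^+Y+(\xi_h^-/z)\,zY$ we get, on $Gp$,
\[
zY=\frac{z(p)}{c_h^-}\,(X-c_h^+Y).
\]
At $\tau=0$ the function $z(p)$ vanishes to order $2k\ge2$, and $c_h^-$ to order at most $1$. Hence $I(p)$ contains $zY$, and by symmetry $zX$.

For $I_{D^\pm}$ take $p=(\lambda\tau,\tau)$ with $\lambda^q=\mp1$. The semi-invariant $X\pm Y$ vanishes at $p$, hence on $Gp$.
\end{proof}

We can now name the $G$-graphs. Let $\Gamma_i$ and $\Gamma_{D^\pm}$ be \emph{any} homogeneous $G$-graphs represented by $I_i$ and $I_{D^\pm}$. They exist by Lemma \ref{lem:graph}. The type of $\Gamma_i$ is that of the $i$-th edge.

In type $C$, the set $\Lambda$ is a basis of every $S/J_\mu$ by Lemma \ref{lem:C} and Proposition \ref{prop:exist}. A small change makes it meet Definition \ref{def:graph}. For each monomial $M\in\Lambda$ let $\nu$ be the largest integer with $Mt^\nu,Mt^{-\nu}\in\Delta$, and replace $M$ by $M(t\mp2+t^{-1})^\nu$. Then replace each pair coming from $(xy)^jX$ and $(xy)^jY$ by its sum and difference. Call the result $\Gamma_{C^\pm}$.

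\begin{prop}\label{prop:C}
The set $\Gamma_{C^+}$ is a basis of $S/J_\mu$ for all $\mu\ne1$, and $\Gamma_{C^-}$ is one for all $\mu\ne-1$. They are homogeneous $G$-graphs represented by $I_{C^+}$ and $I_{C^-}$ respectively.
\end{prop}

\begin{proof}
As $(XY)^\nu$ divides $M$, we have $M(t\mp2+t^{-1})^\nu\equiv(2\mu\mp2)^\nu M$ modulo $X^2-2\mu XY+Y^2$. This proves the first sentence.

The multiplier is $G$-invariant and is the same for $x^ly^m$ and $x^my^l$. When $q\nmid l-m$ these two monomials have different $H$-characters, so they span an irreducible module. All other elements of $\Gamma_{C^\pm}$ are semi-invariants. Since $\Gamma_{C^\pm}$ is a basis of a regular representation, condition 1 holds.

For condition 2 we check that the monomials which occur are those of $\Delta$. If $q\ge k$ this is clear, as $\Lambda=\Delta$ and all $\nu$ are $0$. If $q<k$, then $\Delta$ is a square, so only monomials of $\Delta$ occur. Conversely let $x^ly^m\in\Delta$ with $l\ge m$, and write it as $Mt^j$ with $j=\lfloor(l-m)/(2q)\rfloor$. The exponents of $M$ and $Mt^{-j}$ lie between $m$ and $l$. So $M\in\Lambda$ and $\nu\ge j$, and $x^ly^m$ occurs.
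\end{proof}

\begin{rem}\label{rem:compare}
{\bf Comparison with \cite{N1}.} Undoing the change of coordinates in Lemma \ref{lem:normal} turns $I_A$, $I_{B_1}$, $I_{B_2}$, $I_{D^\pm}$ and, for $q\ge k$, $I_{C^\pm}$ into the ideals of \cite[\S5]{N1}, generator by generator up to scalars. The integer called $m$ there is our $k$, and $s_{h-1}-r_{h-1}=2k$ by \eqref{eq:det}.

For $q<k$ write $r_{h-1}+s_{h-1}=2cq$, where $c\ge2$. In our coordinates the generators of type $C^\pm$ in \cite{N1} are
\[
(X\pm Y)^2,\qquad(xy)^{k-(c-1)q}(X^{2c-1}\mp Y^{2c-1}),\qquad(xy)^{k-(c-1)q}(X^{2c-2}-Y^{2c-2}).
\]
Modulo the first, a symmetric form $F(X,Y)$ of degree $2j$ is congruent to $F(1,\mp1)(\mp XY)^j$. Apply this to $(X^{2c-1}\mp Y^{2c-1})/(X\mp Y)$ and $(X^{2c-2}-Y^{2c-2})/(X^2-Y^2)$, whose values at $(1,\mp1)$ are $1$ and $c-1$. The last two generators become nonzero multiples of $z(X\mp Y)$ and $w_h$. Since $2z(X\pm Y)=Y\bigl((xy)^{k-q}(X\pm Y)^2+2w_h\bigr)$, the ideal is again $J_{\mp1}$.
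\end{rem}

\section{Walking along the Newton polygon}\label{sec:walk}

\begin{thm}\label{thm:homog}
The homogeneous $G$-clusters are $I_0,\ldots,I_{h-1}$, $I_{D^+}$, $I_{D^-}$ and the $J_\mu$ with $\mu\in\C$.
\end{thm}

\begin{proof}
Let $I$ be a homogeneous $G$-cluster. By Proposition \ref{prop:exist} it suffices to show that $I$ contains an ideal of the list. In $S/I$ each one-dimensional representation of $G$ occurs once, and each character of $H$ occurs twice. In particular the only invariants of $S/I$ are the constants, so $I$ contains $w_0,\ldots,w_h$ and $z^2$.

We claim that $P_i$ and $Q_i$ are linearly dependent modulo $I$ for every $i$. If $r_i<k$, they are semi-invariants of $G$ with the same character. If $r_i\ge k$, the monomials $y^{r_i-k}$, $P_i$ and $Q_i$ have the same $H$-character, so a nontrivial combination of them lies in $I$. The first has smaller degree than the other two. So either its coefficient is zero, or it lies in $I$ and so does its multiple $P_i$. This proves the claim. For $i<h$ the degrees of $P_i$ and $Q_i$ differ, and therefore $P_i\in I$ or $Q_i\in I$.

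Suppose that $I$ contains one of $P_0,\ldots,P_h$. As $P_0=1$, the first one it contains is $P_{i+1}$ for some $0\le i<h$. Then $P_i\notin I$, so $Q_i\in I$ and $I\supset I_i$.

Otherwise $P_h\notin I$, so $Q_h-\mu P_h\in I$ for some $\mu\in\C$. If $X\pm Y\in I$ for one of the signs, then $I\supset I_{D^\pm}$. Assume this holds for neither sign. The semi-invariants $X\pm Y$ and $z(X\mp Y)$ have the same character and different degrees, so $I$ contains both $z(X-Y)$ and $z(X+Y)$. Hence $I\supset J_\mu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a small group $\BD_{2n}(a)$, or any of the groups $G$ of Section \ref{sec:dih}. For every $G$-cluster $I$, one of the $G$-graphs
\[
\Gamma_0,\ \ldots,\ \Gamma_{h-1}\ \text{ (of types $A$ and $B$)},\quad\Gamma_{C^+},\ \Gamma_{C^-},\ \Gamma_{D^+},\ \Gamma_{D^-}
\]
is a basis of $\C[x,y]/I$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lead} we may assume that $I$ is homogeneous. Then Theorem \ref{thm:homog} applies. The ideals $I_i$ and $I_{D^\pm}$ represent $\Gamma_i$ and $\Gamma_{D^\pm}$ by definition, and every $J_\mu$ represents $\Gamma_{C^+}$ or $\Gamma_{C^-}$ by Proposition \ref{prop:C}.
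\end{proof}

\begin{col}\label{cor:cover}
The open sets $U_\Gamma$ of these $G$-graphs cover $\Hilb{G}$.\qed
\end{col}

\begin{rem}
The same proof works with the single basis $\Lambda$ in place of both $\Gamma_{C^+}$ and $\Gamma_{C^-}$. This gives a cover by $h+3$ open sets, one fewer than in \cite{N1}.
\end{rem}

\section{Special representations}\label{sec:special}

An irreducible representation $\rho$ is \emph{special} if $H^1(\mathcal M^\vee)=0$, where $\mathcal M$ is the pullback of $(S\otimes\rho^*)^G$ to the minimal resolution of $\C^2/G$, modulo torsion. By Wunram \cite{Wun}, the nontrivial special representations $\rho$ correspond bijectively to the exceptional curves $E_\rho$. Let $\mm=\Span{x,y}$.

\begin{thm}[{Ishii \cite[Theorems 3.1 and 7.1]{Ish}; see also \cite{IsN}}]\label{thm:ishii}
For a small finite group $G\subset\GL(2,\C)$, the natural map $\Hilb{G}\to\C^2/G$ is the minimal resolution. If $I$ is a $G$-cluster supported at the origin, then $I/\mm I$ is the direct sum of the trivial representation and the nontrivial special representations $\rho$ with $I\in E_\rho$.
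\end{thm}

Let $\sigma_i$ be the representation generated by $P_i$, so that $\sigma_0$ is trivial. Let $\sigma_\pm$ be the character of $X\pm Y$. It is nontrivial because $X$ is not $H$-invariant. If $0<r_i\le k$, then $\sigma_i$ is the character of $(xy)^{r_i}$, which is nontrivial because $(xy)^j$ is invariant only when $2k\mid j$. If $r_i>k$, then $0<r_i-k<q$, so $P_i$ and $\beta(P_i)$ have different $H$-characters and $\sigma_i$ is irreducible of dimension two.

\begin{thm}\label{thm:special}
The nontrivial special representations of $G$ are $\sigma_1,\ldots,\sigma_h$, $\sigma_+$ and $\sigma_-$.
\end{thm}

\begin{proof}
The scalar matrices act on $\Hilb{G}$. They form a connected group, so they preserve each exceptional curve. The curve is complete, so it contains a fixed point, that is, a homogeneous cluster. By Theorem \ref{thm:ishii} we must therefore find the nontrivial summands of $I/\mm I$ for the ideals $I$ in Theorem \ref{thm:homog}.

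Let $W_i$ be the representation generated by $Q_i$. If $r_i<k$, then $W_i\cong\sigma_i$. If $r_i\ge k$, then $W_i$ is induced from the $H$-character of $P_i$, so it is $\sigma_i$ for $r_i>k$ and $\sigma_i\oplus\sigma_0$ for $r_i=k$. For the same reason $Q_h-\mu P_h$ generates a copy of $W_h$. The span of $zX$ and $zY$ is $\sigma_+\oplus\sigma_-$. The other generators of our ideals are the $P_i$, the forms $X\pm Y$ and invariants. So no nontrivial representation outside the list occurs.

Conversely, let $I=I_i$ if $1\le i<h$, and $I=J_0$ if $i=h$. Every generator of $I$ other than $Q_i$ and $\beta(Q_i)$ is divisible by $xy$. Hence $W_i\cong(I+\Span{xy})/(\mm I+\Span{xy})$ is a quotient of $I/\mm I$, and $\sigma_i$ occurs. In the same way $\sigma_\pm$ occurs for $I=I_{D^\pm}$.
\end{proof}

\begin{rem}
In the notation of \cite{N1}, $\sigma_i=\rho^{(-1)^{r_i}}_{r_i+s_i}$ if $r_i\le k$, $\sigma_i=V_{r_i-k}=V_{r_{i-1}}$ if $r_i>k$, and $\{\sigma_+,\sigma_-\}=\{\rho_q^+,\rho_q^-\}$. This is the list of \cite[Proposition 7.2 and Theorem 7.3]{N1}. (As printed in the latter, the sequence for type $A$ runs one index too far; each edge contributes one representation.)
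\end{rem}

\begin{exa}
For $\BD_{42}(13)$ we have $k=3$ and $q=7$. The points $e_i$ are $(0,42)$, $(1,13)$, $(4,10)$, $(7,7)$, and the edges have types $A$, $B_1$, $B_2$. Up to scalars the pairs $(P_i,Q_i)$ are
\[
(1,\ x^{42}-y^{42}),\qquad(xy,\ x^{14}+y^{14}),\qquad(x^3y^4,\ x^{13}),\qquad(x^3y^7,\ x^{10}).
\]
The nontrivial special representations are $\rho_{14}^-$, $V_1$, $V_4$, $\rho_7^+$ and $\rho_7^-$.
\end{exa}

\begin{col}
Let $G=\BD_{2n}(a)$ be small with $n>1$, and let $b_h$ be the middle entry of the Hirzebruch--Jung continued fraction of $2n/a$. Then $G$ has a two-dimensional special representation if and only if $b_h=2$.
\end{col}

\begin{proof}
The largest $r_i$ is $q$, and $q\ne k$ as $n>1$. So such a representation exists if and only if $q\ge k$. By Lemma \ref{lem:types} this means that $r_{h-1}+s_{h-1}=2q$. The lattice $L$ is symmetric, so the boundary point after $e_h$ is $e_{h+1}=(s_{h-1},r_{h-1})$. The standard relation $e_{h-1}+e_{h+1}=b_he_h$ then gives $r_{h-1}+s_{h-1}=b_hq$.
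\end{proof}

\end{document}
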